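\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
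\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The area term in the enhanced area law]{The area term in the enhanced area law for the free Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the term of area order in the logarithmically enhanced area law for the ground state of free Dirac fermions. The result covers every dimension, mass and Fermi energy, all bounded Lipschitz regions, and a class of test functions containing the R\'enyi entropy functions. Up to an error $o(L^{d-1})$, the entanglement entropy of a region of linear size $L$ is a multiple of its surface area plus an explicit non-local integral which does not depend on the ultraviolet cut-off. In particular, the remainder in the enhanced area law is of the form $cL^{d-1}+o(L^{d-1})$ for piece-wise $C^{1,\alpha}$-boundaries, while for $C^1$-boundaries the known bound $o(L^{d-1}\log L)$ is optimal. The proof yields a third term in the Widom--Sobolev formula for any smooth Fermi surface.
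\end{abstract}

\maketitle

\section{Introduction}

The ground-state entanglement entropy of a free Fermi gas is a trace of a function of a truncated Wiener--Hopf operator whose symbol jumps at the Fermi surface \cite{GK}. Widom conjectured, and Sobolev proved \cite{So13,So15,So17a}, that for a region of linear size $L$ in $\R^d$ such a trace consists of a volume term, a term of order $L^{d-1}\log L$ and a remainder $o(L^{d-1}\log L)$. This led to the enhanced area law for non-relativistic fermions \cite{LSS14}. Bollmann and M\"uller extended the formula to matrix-valued symbols \cite{BM24} and applied it to the free Dirac operator \cite[Thm.~3.1]{BM25}. For piece-wise $C^1$-regions they obtained an enhanced area law if the Fermi energy and the mass satisfy $|E_F|>m$, or if $E_F=m=0$ and $d=1$, and a bound of order $L^{d-1}$ in the other cases. An area law for $E_F=0$ and $d=3$ is due to Finster, Lottner and Sobolev \cite{FLS}.

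The two-term formula has since been extended in several directions. Fournais, Larsen, Seiringer and Solovej proved it for polynomial test functions and sets of finite perimeter, see the account in \cite[Sect.~1.4]{KL}. Kulikov and Larsen \cite{KL} admit very rough test functions when one of the two sets is a finite union of parallelepipeds, and Ma and Zheng \cite{MZ} consider spectral projections of Schr\"odinger operators. Much less is known about further terms. In $d=1$ the constant term has long been studied, see e.g.\ \cite{BW,JK}. For the quadratic test function and unions of boxes the trace can be computed exactly \cite{KL}. For $E_F=m=0$, where there is no Fermi surface, Bollmann \cite{Bo} obtained a multi-term expansion for cubes and analytic test functions. In the presence of a Fermi surface in $d\ge2$, even a remainder bound $O(L^{d-1})$ is listed as an open question in \cite[Sect.~1]{Bo}, and the problem of finding further terms is raised again in \cite[Sect.~1.5]{KL}. In the physics literature, Swingle \cite{Sw} predicted a non-local dependence on the region by attaching one-dimensional chiral fermions to each point of the Fermi surface, and an area term for balls was computed in \cite{SLMS}.

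Theorem~\ref{thm:main} gives the asymptotics for the Dirac operator up to $o(L^{d-1})$, under weaker assumptions on the regions and on the test function than in \cite[Thm.~3.1]{BM25}. By Corollary~\ref{cor:main}, the remainder in the enhanced area law is $O(L^{d-1})$ precisely when the region obeys a Dini-type condition. This condition holds for piece-wise $C^{1,\alpha}$-boundaries and fails for some $C^1$-boundaries. These statements are derived from Theorem~\ref{thm:gen}, which treats general smooth Fermi surfaces and also contains the non-relativistic gas.

The proof does not use the Widom--Sobolev formula. We smooth out the jump by a Fermi function of temperature $1/R$, as in \cite{LSS17,So17b}, and differentiate the trace in $R$. For logarithmic test functions the derivative is an integral of plane-wave expectations of a resolvent. We show that, up to a relative error $R^{-1/8}$, these can be computed along straight lines, which makes Swingle's picture rigorous. The problem on a line is solved by the classical method for singular integral equations \cite{Mu}, which was applied to chiral fermions in \cite{CH}. A Tauberian argument then takes us from logarithms to non-smooth test functions. From the existing theory we only need two Schatten--von Neumann estimates of \cite{So14}.

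Section~\ref{sec:prelim} fixes the setting. The results are stated and proved in Section~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Admissible domains}

\begin{defn}
A non-empty bounded open set $\Omega\subset\R^d$ is \emph{admissible} if, near each boundary point and in suitable Cartesian coordinates, it is the region above the graph of a Lipschitz function. For $d=1$ this means a finite union of bounded intervals with disjoint closures. We call $\Omega$ \emph{piece-wise $C^{1,\alpha}$}, where $\alpha\in\,]0,1]$, if in addition there is $C>0$ with the following property. For every $t\in\,]0,1]$ and all $x\in\partial\Omega$ outside a set of surface measure at most $Ct^\alpha$, the boundary is $C^1$ in the ball $B_{2t}(x)$, and its exterior unit normal $n_{\partial\Omega}$ varies there by at most $Ct^\alpha$.
\end{defn}

Domains with $C^{1,\alpha}$-boundary and admissible polytopes are examples of the second notion. We write $\mathrm{d}S$ for the surface measure (the counting measure if $d=1$), $|\partial\Omega|$ for the surface area and $\Omega_L:=L\Omega$. Further, let
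\[
V_\Omega(y):=|\Omega\setminus(\Omega+y)|=\tfrac12|\Omega\triangle(\Omega+y)|,\qquad
\fd_\Omega(t,\omega):=\frac12\int_{\partial\Omega}|\omega\cdot n_{\partial\Omega}|\dd S-\frac{V_\Omega(t\omega)}{t}
\]
for $y\in\R^d$, $t>0$ and $\omega\in\mathbb S^{d-1}$. The function $V_\Omega$ is even.

\begin{lem}\label{lem:geo}
Let $\Omega$ be admissible.
\begin{enumerate}[\upshape(a)]
\item We have $\fd_\Omega\ge0$. In particular, $|\Omega\triangle(\Omega+y)|\le|y||\partial\Omega|$.
\item For $z_1,\dots,z_k\in\R^d$,
\[
\lim_{t\downarrow0}\frac1t\big|\{x\in\Omega:x+tz_j\notin\Omega\text{ for some }j\}\big|
=\int_{\partial\Omega}\max\{0,z_1\cdot n_{\partial\Omega},\dots,z_k\cdot n_{\partial\Omega}\}\dd S.
\]
In particular, $\fd_\Omega(t,\omega)\to0$ as $t\downarrow0$.
\item If $\Omega$ is piece-wise $C^{1,\alpha}$, then $\fd_\Omega(t,\omega)\le C't^\alpha$ uniformly in $\omega$.
\end{enumerate}
\end{lem}

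\begin{proof}
Part (a) holds because $\int_{\partial\Omega}|\omega\cdot n_{\partial\Omega}|\dd S$ is the total variation of $\omega\cdot\nabla1_\Omega$. In a chart where $\Omega=\{x_d>F(x')\}$, the set in (b) is $\{F(x')<x_d\le\max_j(F(x'+tz_j')-tz_{j,d})\}$. So (b) follows from a partition of unity, Rademacher's theorem and dominated convergence. For (c), let $G$ be the set of non-exceptional $x\in\partial\Omega$ with $\omega\cdot n_{\partial\Omega}(x)>Ct^\alpha$. For $x\in G$ we have $\omega\cdot n_{\partial\Omega}>0$ on $\partial\Omega\cap B_{2t}(x)$. Hence $x-\tau\omega\in\Omega$ and $x+\tau\omega\notin\Omega$ for $0<\tau<t$. The segments $\{x-\tau\omega:0<\tau<t\}$ are therefore disjoint subsets of $\Omega\setminus(\Omega-t\omega)$, and $V_\Omega(t\omega)\ge t\int_G\omega\cdot n_{\partial\Omega}\dd S$. As $\int_{\partial\Omega}n_{\partial\Omega}\dd S=0$, this gives (c).
\end{proof}

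For measurable $X,Y\subseteq\R^d$ and $L\in[1,\infty]$ we set
\begin{equation}\label{eq:J}
\cJ_L(X,Y):=\int_X\int_Y\frac{1_{\{|x-y|>1/L\}}}{|x-y|^{d+1}}\dd y\dd x.
\end{equation}
Let $\mathsf v_{d-1}$ be the volume of the unit ball in $\R^{d-1}$, with $\mathsf v_0:=1$. Polar coordinates give
\begin{equation}\label{eq:Jexp}
\cJ_L(\Omega,\Omega^c)=\int_{1/L}^\infty\int_{\mathbb S^{d-1}}\frac{V_\Omega(t\omega)}{t^2}\dd S(\omega)\dd t
=\mathsf v_{d-1}|\partial\Omega|\log L-\fD_L(\Omega)+\cJ_1(\Omega,\Omega^c),
\end{equation}
where
\[
\fD_L(\Omega):=\int_{1/L}^1\int_{\mathbb S^{d-1}}\fd_\Omega(t,\omega)\dd S(\omega)\,\frac{\mathrm{d}t}{t}.
\]
By Lemma~\ref{lem:geo}, $\fD_L(\Omega)$ is non-decreasing in $L$ and of order $o(\log L)$, and $\fD_\infty(\Omega)<\infty$ if $\Omega$ is piece-wise $C^{1,\alpha}$.

\subsection{The free Dirac operator}

A \emph{symbol} is a bounded measurable function $a:\R^d\to\C^{n\times n}$, considered up to null sets, and $\Op(a):=a(-\ii\nabla)$ acts on $L^2(\R^d)\otimes\C^n$. We call $a$ \emph{isotropic} if for every $O\in SO(d)$ there is a unitary matrix $U$ with $a(O\xi)=Ua(\xi)U^*$ for all $\xi$. In $d=1$ every symbol is isotropic.

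Let $n_d:=2^{\lfloor(d+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_d,\beta$ be anti-commuting Hermitian $n_d\times n_d$-matrices with square one. The Dirac operator of mass $m\ge0$ is $D:=\cD(-\ii\nabla)$, where $\cD(\xi):=\sum_k\alpha_k\xi_k+m\beta$. The matrix $\cD(\xi)$ has the eigenvalues $\pm E(\xi)$, with $E(\xi):=(m^2+|\xi|^2)^{1/2}$, and the eigenprojections $\Pi_\pm:=\frac12(1\pm\cD/E)$ have rank $n_d/2$.

We use the regularised Fermi projection of \cite{BM25}. Given $E_F\in\R$, fix a monotone function $\varphi\in C^\infty(\R)$ which equals $1$ on $[-|E_F|,\infty[$ and $0$ on $]-\infty,-|E_F|-1]$. For $b\ge0$ let $\chi_{E_F}^{(b)}(x):=1_{\{x<E_F\}}\varphi(x+b)$. Then $\chi_{E_F}^{(b)}(D)=\Op(a_D)$ with
\begin{equation}\label{eq:aD}
a_D:=\chi_{E_F}^{(b)}(E)\,\Pi_++\chi_{E_F}^{(b)}(-E)\,\Pi_-.
\end{equation}

\begin{rem}\label{rem:iso}
Let $u$ be a unit vector and $O_u$ the reflection in $u^\perp$. Conjugation with the unitary matrix $\sum_k\alpha_ku_k$ maps $\cD(\xi)$ to $-\cD(O_u\xi)$. Rotations are even products of reflections. Thus every combination of $\Pi_+$ and $\Pi_-$ with radial coefficients is isotropic.
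\end{rem}

\subsection{Test functions and entanglement entropy}

We parametrise $]0,1[$ by the Fermi function $g(\mu):=(1+\e^\mu)^{-1}$. For $\phi:\R\to\C$ and $\gamma\in\,]0,\frac14]$ let
\[
[\phi]_\gamma:=\int_\R\e^{\gamma|\mu|}|\phi(\mu)|\dd\mu+\sup_{0<|t|\le1}|t|^{-\gamma}\int_\R\e^{\gamma|\mu|}|\phi(\mu+t)-\phi(\mu)|\dd\mu.
\]
The Cauchy--Schwarz inequality implies
\begin{equation}\label{eq:interp}
[\phi]_{\gamma/2}\le C\|\phi\|_{L^1}^{1/2}[\phi]_\gamma^{1/2}.
\end{equation}

\begin{ass}\label{ass:h}
The function $h:[0,1]\to\C$ is absolutely continuous, $h(0)=0$, and $\phi_h:=-(h\circ g)'$ satisfies $[\phi_h]_\gamma<\infty$ for some $\gamma\in\,]0,\frac14]$.
\end{ass}

\begin{rem}\label{rem:h}
\begin{enumerate}[(a)]
\item The test functions of \cite{BM25} are continuous, vanish at $0$ and are $C^2$ outside finitely many points $x_j$. Near these points, $|h^{(k)}(x)|\le C|x-x_j|^{\gamma_0-k}$ for $k=1,2$ and some $\gamma_0\in\,]0,1[$. Then $|\phi_h|+|\phi_h'|=O(\e^{-\gamma_0|\mu|})$ at infinity, and $|\phi_h^{(k)}(\mu)|\le C|\mu-\mu_j|^{\gamma_0-1-k}$, $k=0,1$, near finitely many points $\mu_j$. So Assumption~\ref{ass:h} holds whenever $\gamma<\gamma_0$. This includes the R\'enyi functions $h_\alpha(t)=(1-\alpha)^{-1}\log[t^\alpha+(1-t)^\alpha]$, $\alpha>0$, where $h_1(t)=-t\log t-(1-t)\log(1-t)$.
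\item Every $h$ as in Assumption~\ref{ass:h} can be approximated by polynomials vanishing at $0$, in the norm $h\mapsto[\phi_h]_{\gamma/2}$. Indeed, cutting off and mollifying $\phi_h$ gives a sequence in $C_c^\infty(\R)$ which is bounded in $[\,\cdot\,]_\gamma$ and converges in $L^1$. By \eqref{eq:interp} we may thus assume $h\in C^\infty([0,1])$, and $[\phi_h]_{\gamma/2}\le C\|h\|_{C^2}$.
\end{enumerate}
\end{rem}

Substituting $t=g(\mu)$ and integrating by parts, we write Widom's coefficient as
\begin{equation}\label{eq:A}
\fA(h):=\frac1{4\pi^2}\int_0^1\frac{h(t)-h(1)t}{t(1-t)}\dd t=\frac1{4\pi^2}\int_\R\mu\,\phi_h(\mu)\dd\mu.
\end{equation}
The logarithms $\fl_s(t):=\log(1+(\e^s-1)t)$, $s\in\R$, will play a special role. For them,
\begin{equation}\label{eq:ls}
\phi_s(\mu):=\phi_{\fl_s}(\mu)=g(\mu-s)-g(\mu),\qquad\int_\R\mu\,\phi_s(\mu)\dd\mu=\frac{s^2}2,\qquad\fA(\fl_s)=\frac{s^2}{8\pi^2}.
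\end{equation}

For a compactly supported symbol $0\le a\le1$ and admissible $\Omega$ we define
\[
\fT(h;a,\Omega):=\tr h\big(1_\Omega\Op(a)1_\Omega\big)-\frac{|\Omega|}{(2\pi)^d}\int_{\R^d}\tr_{\C^n}h(a(\xi))\dd\xi.
\]
The first trace is finite because $|h(t)|\le Ct^\gamma$ and $1_\Omega\Op(a)$ lies in every Schatten--von Neumann class, see \eqref{eq:sob}. The subtracted term equals $\tr1_\Omega h(\Op(a))1_\Omega$.

Let $\Lambda\subset\Lambda'$ be admissible with $\dist(\Lambda,\partial\Lambda')>0$. Then $\Lambda'\setminus\overline\Lambda$ is admissible, and we do not distinguish it from $\Lambda'\setminus\Lambda$. With $A_D:=\chi_{E_F}^{(b)}(D)$, the quantity studied in \cite{BM25} is
\[
\cS_L:=\frac1{n_d}\tr\Big[h(1_{\Lambda_L}A_D1_{\Lambda_L})+h(1_{\Lambda'_L\setminus\Lambda_L}A_D1_{\Lambda'_L\setminus\Lambda_L})-h(1_{\Lambda'_L}A_D1_{\Lambda'_L})\Big].
\]
As the volume terms cancel,
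\begin{equation}\label{eq:SL}
n_d\,\cS_L=\fT(h;a_D,\Lambda_L)+\fT(h;a_D,\Lambda_L'\setminus\Lambda_L)-\fT(h;a_D,\Lambda_L').
\end{equation}

\section{Main theorem and its proof}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\ge1$, $m\ge0$, $E_F\in\R$ and $b\ge0$, and let $h$ satisfy Assumption~\ref{ass:h}. There is a constant $\fb$, depending only on $d,h,E_F,m$ and the cut-off, such that for all admissible $\Lambda\subset\Lambda'$ with $\dist(\Lambda,\partial\Lambda')>0$,
\begin{equation}\label{eq:main}
\cS_L=L^{d-1}\Big[c_F\,\fA(h)\,\cJ_L(\Lambda,\Lambda'\setminus\Lambda)+\fb\,|\partial\Lambda|\Big]+o(L^{d-1})
\end{equation}
as $L\to\infty$. Here $\cJ_L$ and $\fA$ are given by \eqref{eq:J} and \eqref{eq:A}, and:
\begin{enumerate}[\upshape(a)]
\item If $|E_F|>m$, then $c_F=2(p_F/2\pi)^{d-1}$ with $p_F:=(E_F^2-m^2)^{1/2}$.
\item If $|E_F|\le m\neq0$, then $c_F=0$.
\item If $E_F=m=0$, then $c_F=2$ for $d=1$ and $c_F=0$ for $d\ge2$.
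\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let $W:=c_F\fA(h)\mathsf v_{d-1}|\partial\Lambda|$ and $\cR_L:=\cS_L-WL^{d-1}\log L$.
\begin{enumerate}[\upshape(a)]
\item We always have $\cR_L=o(L^{d-1}\log L)$.
\item If $\fD_\infty(\Lambda)<\infty$, in particular if $\Lambda$ is piece-wise $C^{1,\alpha}$, then
\[
\cS_L=WL^{d-1}\log L+W'L^{d-1}+o(L^{d-1})
\]
with $W':=\fb|\partial\Lambda|+c_F\fA(h)\big[\cJ_1(\Lambda,\Lambda^c)-\fD_\infty(\Lambda)-\cJ_\infty(\Lambda,\R^d\setminus\Lambda')\big]$.
\item If $\fD_\infty(\Lambda)=\infty$ and $c_F\fA(h)\ne0$, then $L^{1-d}|\cR_L|\to\infty$.
\item Let $d\ge2$ and $c_F\fA(h)\neq0$. For every positive function $\epsilon(L)\to0$ there is $\Lambda$ with $C^1$-boundary such that $\limsup_{L\to\infty}|\cR_L|/(\epsilon(L)L^{d-1}\log L)=\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}[(a)]
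\item The number $W$ is the coefficient of \cite[Thm.~3.1]{BM25}, so that theorem is contained in the above. For the R\'enyi functions, $\fA(h_\alpha)=\frac{1+\alpha}{24\alpha}$ \cite{LSS14}.
\item The cut-off enters only through $\fb$. We identify $\fb$ as a limit of area coefficients of smooth symbols, see \eqref{eq:Bren}, but do not evaluate it in closed form.
\item The proof applies equally to admissible $\Omega_1,\Omega_2$ with disjoint closures in place of $\Lambda$ and $\Lambda'\setminus\Lambda$. Then the surface areas cancel, and the normalised mutual information $L^{1-d}\cS_L$ converges to
\[
c_F\,\fA(h)\int_{\Omega_1}\int_{\Omega_2}\frac{\mathrm{d}y\dd x}{|x-y|^{d+1}}.
\]
This limit is independent of the cut-off. It agrees with the prediction of \cite{Sw}.
\item In the cases with $c_F=0$, \eqref{eq:main} is an area law of the kind proved in \cite{Wi,FLS}. These cases are included for completeness.
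\end{enumerate}
\end{rem}

The cases with $c_F\neq0$ follow from a result for the following class of symbols.

\begin{ass}\label{ass:a}
Let $\Sigma\subset\R^d$ be a compact $C^\infty$-hypersurface without boundary (a finite set if $d=1$) with a smooth unit normal field $n_\Sigma$. Let $\tau_0>0$ be so small that the signed distance $\varepsilon(\sigma+\tau n_\Sigma(\sigma)):=\tau$ is well defined and smooth on $\cU:=\{\dist(\cdot,\Sigma)<3\tau_0\}$. The symbol $0\le a\le1$ is compactly supported, smooth outside $\Sigma$, and
\[
a=a^\circ+1_{\{\varepsilon<0\}}\,w(\varepsilon)\,\Pi\quad\text{on }\cU\setminus\Sigma.
\]
Here $a^\circ$ and $\Pi$ are smooth on $\cU$, the values of $\Pi$ are orthogonal projections of rank $r$, and $a^\circ\Pi=0$. The scalar function $w$ is smooth with $0\le w\le1$ and $w(0)=1$.
\end{ass}

Fix an even function $\psi\in C_c^\infty(\R)$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$. For $R\ge1$ let
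\[
\lambda_R(\tau):=w(\tau)\big[\psi(\tau/\tau_0)g(R\tau)+(1-\psi(\tau/\tau_0))1_{\{\tau<0\}}\big],
\]
and set $a_R:=a^\circ+\lambda_R(\varepsilon)\Pi$ on $\cU$ and $a_R:=a$ elsewhere. The symbols $0\le a_R\le1$ are smooth, supported in a fixed ball, and
\begin{equation}\label{eq:aR}
|\nabla^ja_R|\le C_j\big(\dist(\cdot,\Sigma)+R^{-1}\big)^{-j},\qquad j\ge0.
\end{equation}
We also need the logistic probability density $k(x):=\frac\pi2\cosh^{-2}(\pi x)$ and $K:=k*k$. They satisfy
\begin{equation}\label{eq:k}
\int_\R k(x)\e^{-\ii\eta x}\dd x=\frac{\eta}{2\sinh(\eta/2)},\qquad\int_\R|x|K(x)\dd x=\frac1\pi.
\end{equation}
Finally, let $c_*:=\pi\int_\R K(x)|x|\log|x|\dd x$ and
\[
\cN(\Omega):=\frac2{(2\pi)^{d-1}}\int_\Sigma\int_1^\infty\frac{V_\Omega(tn_\Sigma)}{t^2}\dd t\dd S,\qquad
\Phi(\Omega):=\frac1{(2\pi)^{d-1}}\int_\Sigma\int_{\partial\Omega}|n_\Sigma\cdot n_{\partial\Omega}|\dd S\dd S.
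\]

\begin{thm}\label{thm:gen}
Let $a$ satisfy Assumption~\ref{ass:a}, let $h$ satisfy Assumption~\ref{ass:h}, and let $\Omega$ be admissible. Then the limits $\fB(h;a_R,\Omega):=\lim_{L\to\infty}L^{1-d}\fT(h;a_R,\Omega_L)$ and
\begin{equation}\label{eq:Bren}
\fB_{\mathrm{ren}}(h;a,\Omega):=\lim_{R\to\infty}\big[\fB(h;a_R,\Omega)-r\fA(h)\Phi(\Omega)(\log R+c_*)\big]
\end{equation}
exist, and, as $L\to\infty$,
\[
\fT(h;a,\Omega_L)=r\,\fA(h)\,\cN(\Omega_L)+L^{d-1}\fB_{\mathrm{ren}}(h;a,\Omega)+o(L^{d-1}).
\]
If $\Omega$ is piece-wise $C^{1,\alpha}$, then $L^{1-d}\cN(\Omega_L)-\Phi(\Omega)\log L$ converges.
\end{thm}

For the indicator function $a=1_\Gamma$ of a bounded smooth domain, this is the Widom--Sobolev formula with a third term.

Section~\ref{sub:apriori} contains a priori estimates and the area law for symbols without a Fermi surface. In Section~\ref{sub:lines} we compute the $R$-derivative of $\fT(\fl_s;a_R,\Omega)$ up to an error which is integrable in $R$. Section~\ref{sub:tauber} passes to general $h$ and proves Theorem~\ref{thm:gen}. The remaining subsections return to the Dirac operator.

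\subsection{A priori estimates}\label{sub:apriori}

Here $\Omega$ is admissible, $L\ge1$ and $P:=1_{\Omega_L}$. Constants $C,c>0$ are independent of $L$ and $R$. For $q\in\,]0,1]$, $\|\cdot\|_q$ denotes the Schatten--von Neumann quasi-norm, whose $q$-th power is subadditive.

We use \cite[Thm.~3.1 and Cor.~4.4]{So14}, see also \cite[Prop.~3.2]{LSS17}, in the following form. If a scalar symbol $f$ is supported in a ball of radius $\tau\ge1/(4L)$ and $|\nabla^jf|\le C_j\tau^{-j}$ for all $j\ge0$, then
\begin{equation}\label{eq:sob}
\|P\Op(f)\|_q^q\le C(L\tau)^d,\qquad\|P\Op(f)(1-P)\|_q^q\le C(L\tau)^{d-1},
\end{equation}
where $C$ depends only on $q$, $\Omega$ and the $C_j$. The next lemma follows by the covering argument of \cite{LSS17,BM25}.

\begin{lem}\label{lem:comm}
Let $Z\subset\R^d$ be compact, $\ell:=\dist(\cdot,Z)$ and $0\le\delta_1\le\delta_2\le C_0$. Let $f$ be a symbol supported in $\{\ell\le\delta_2\}$ which, wherever $\ell+\delta_1>0$, is smooth with $|\nabla^jf|\le C_j(\ell+\delta_1)^{-j}$ for all $j\ge0$.
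\begin{enumerate}[\upshape(a)]
\item If $Z=\Sigma$ and $\delta_1>0$, then $\|[P,\Op(f)]\|_q^q\le CL^{d-1}\big(1+\log(\delta_2/\delta_1)\big)$.
\item If $Z=\{0\}$ and $d\ge2$, then $\|[P,\Op(f)]\|_q^q\le C(1+L\delta_2)^{d-1}$.
\end{enumerate}
The constant depends on $f,\delta_1,\delta_2$ only through the $C_j$ and the matrix size.
\end{lem}

\begin{proof}
Let $\delta:=\max\{\delta_1,1/L\}$ and $\tau:=(\ell+\delta)/4$. By \cite[Thm.~1.4.10]{Ho} there is a covering of $\R^d$ with bounded overlap by balls $B_{\tau_i}(\xi_i)$, $\tau_i:=\tau(\xi_i)$, and a subordinate partition of unity with $|\nabla^j\psi_i|\le C_j'\tau_i^{-j}$. On the $i$-th ball, $\frac34\tau_i\le\tau\le\frac54\tau_i$. We claim $\|[P,\Op(\psi_if)]\|_q^q\le C(L\tau_i)^{d-1}$. If $L\tau_i\le1$, this follows from the first bound in \eqref{eq:sob} for $\psi_i$, as $f$ is bounded. If $L\tau_i>1$, then $\ell+\delta_1\ge2\tau_i$ on the ball, and the second bound applies to the entries of $\psi_if$ and of its adjoint. Summing over the balls which meet the support of $f$ gives
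\[
\|[P,\Op(f)]\|_q^q\le CL^{d-1}\int_{\{\ell\le2(\delta_2+\delta)\}}\frac{\mathrm{d}\xi}{\ell(\xi)+\delta}.
\]
Both assertions follow.
\end{proof}

Fix an even function $0\le\rho\in C_c^\infty(]-1,1[)$ of integral one, and let $\rho_t:=t^{-1}\rho(\cdot/t)$. For $\mu\in\R$ and $t\in\,]0,1]$ let $F_{\mu,t}$ be the test function with $\phi_{F_{\mu,t}}=\rho_t(\cdot-\mu)$. It is a smooth step which equals $0$ on $[0,g(\mu+t)]$ and $1$ on $[g(\mu-t),1]$, and it increases with $\mu$. The following is a variant of the quasi-commutator estimates in \cite{So17a}.

\begin{lem}\label{lem:quasi}
Let $0\le A,B\le1$ and $Y$ be operators with $\|Y\|\le1$, and let $q\in\,]0,1[$. Then
\[
\|F_{\mu,t}(B)Y-YF_{\mu,t}(A)\|_1\le C_q\,t^{-q}\e^{q|\mu|}\|BY-YA\|_q^q.
\]
\end{lem}

\begin{proof}
Extend $F:=F_{\mu,t}$ by $0$ on $]-\infty,0]$ and by $\psi$ on $[1,\infty[$. With $\delta(x):=(t^2\e^{-2|\mu|}+(x-g(\mu))^2)^{1/2}$ we have $|F^{(j)}|\le C\delta^{-j}$ for $j\le2$. Hence $\tilde F(x+\ii y):=(F(x)+\ii yF'(x))\psi(y/\delta(x))$ obeys $|\bar\partial\tilde F|\le C|y|\delta^{-2}1_{\{|y|\le2\delta\}}$. For $z=x+\ii y$ the operator
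\[
X_z:=(B-z)^{-1}Y-Y(A-z)^{-1}=-(B-z)^{-1}(BY-YA)(A-z)^{-1}
\]
satisfies $\|X_z\|_1\le\|X_z\|^{1-q}\|X_z\|_q^q\le2|y|^{-1-q}\|BY-YA\|_q^q$. The claim follows from the Helffer--Sj\"ostrand formula and $\int_\R\delta^{-1-q}\dd x\le C_qt^{-q}\e^{q|\mu|}$.
\end{proof}

Call a measurable function $v$ on $\R$ \emph{subexponential} if $\|v\|_{(q)}:=\sup_\mu\e^{-q|\mu|}|v(\mu)|$ is finite for all $q>0$, and let
\[
[v]_q^*:=\sup_{0<t\le1}t^q\|v*\rho_t\|_{(q)}.
\]
For such $v$ and $0<q<\gamma\le\frac14$ we have
\begin{equation}\label{eq:dual}
\Big|\int_\R\phi\,v\dd\mu\Big|\le C_{q,\gamma}[\phi]_\gamma[v]_q^*.
\end{equation}
To see this, put $\rho^j:=\rho_{2^{-j}}$. Since $\phi*\rho^j*\rho^j\to\phi$ in $L^1(\e^{\gamma|\mu|}\mathrm{d}\mu)$,
\[
\int\phi v=\int(\phi*\rho^0)(v*\rho^0)+\sum_{j\ge0}\int\big(\phi*(\rho^{j+1}-\rho^j)\big)\big(v*(\rho^{j+1}+\rho^j)\big),
\]
and the $j$-th term is at most $C2^{-j(\gamma-q)}[\phi]_\gamma[v]_q^*$ in modulus.

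Let $N(\lambda;B)$ be the number of eigenvalues of $B$ above $\lambda$. For a compactly supported symbol $0\le f\le1$ we set
\[
\zeta_f(\mu):=N\big(g(\mu);P\Op(f)P\big)-\frac{|\Omega_L|}{(2\pi)^d}\int_{\R^d}N\big(g(\mu);f(\xi)\big)\dd\xi.
\]
This function is subexponential because $N(\lambda;B)\le\lambda^{-q}\|B\|_q^q$. Moreover,
\begin{equation}\label{eq:zeta}
\fT(h;f,\Omega_L)=\int_\R\phi_h\,\zeta_f\dd\mu,\qquad[\zeta_f]_q^*\le C_q\|[P,\Op(f)]\|_q^q.
\end{equation}
The identity follows from $h(\lambda)=\int\phi_h(\mu)1_{\{g(\mu)<\lambda\}}\dd\mu$. It shows that $\zeta_f*\rho_t(\mu)=\fT(F_{\mu,t};f,\Omega_L)$, so the bound is Lemma~\ref{lem:quasi} with $A=\Op(f)$, $B=PAP$ and $Y=P$.

\begin{lem}\label{lem:area}
Let $0\le f\le1$ be a compactly supported symbol. Assume that $f$ is smooth, or that $d\ge2$ and $f$ is smooth outside the origin with $|\nabla^jf(\xi)|\le C_j|\xi|^{-j}$ for all $j$. Then $\fB(h;f,\Omega):=\lim_{L\to\infty}L^{1-d}\fT(h;f,\Omega_L)$ exists for every $h$ as in Assumption~\ref{ass:h}. If $f$ is isotropic, then $\fB(h;f,\Omega)/|\partial\Omega|$ does not depend on $\Omega$.
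\end{lem}

\begin{proof}
By \eqref{eq:sob} or Lemma~\ref{lem:comm}(b), together with \eqref{eq:zeta} and \eqref{eq:dual}, we have $|\fT(h;f,\Omega_L)|\le CL^{d-1}[\phi_h]_{\gamma/2}$. In view of Remark~\ref{rem:h}(b) it suffices to treat $h(t)=t^{p+1}$. For $p=0$ the trace $\fT$ vanishes, so let $p\ge1$.

For smooth $f$ we argue in the classical way, cf.\ \cite{Wi}. The convolution kernel $\check f$ of $\Op(f)$ is a Schwartz function, and $\fT(h;f,\Omega_L)$ equals
\[
-\int_{\R^{dp}}\tr_{\C^n}\big[\check f(-z_1)\check f(z_1-z_2)\cdots\check f(z_p)\big]\,\big|\{x\in\Omega_L:x+z_j\notin\Omega_L\text{ for some }j\}\big|\dd z.
\]
By Lemma~\ref{lem:geo}(a), (b) and dominated convergence, the limit exists and is the integral over $\partial\Omega$ of a function of $n_{\partial\Omega}$. If $d\ge2$ and $f$ is isotropic, this function is constant. If $d=1$, each of the two normals occurs at half of the boundary points.

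In the singular case write $f=f_1+f_2$ with $f_2:=\psi(|\cdot|/\delta)f$ and $0<\delta\le1$. Then $f_1$ is smooth, and it is isotropic if $f$ is. The difference $\fT(h;f,\Omega_L)-\fT(h;f_1,\Omega_L)$ is a finite sum of terms
\[
\tr\big[PA_0PA_1P\cdots PA_pP-PA_0A_1\cdots A_pP\big],\qquad A_j\in\{\Op(f_1),\Op(f_2)\},
\]
each with at least one factor $\Op(f_2)$. We remove the inner projections one by one, starting next to this factor. Each step produces a commutator of $P$ with a product of the $A_j$ which contains $\Op(f_2)$. By Lemma~\ref{lem:comm}(b) its trace norm is at most $C(1+L\delta)^{d-1}$. Divide by $L^{d-1}$, and let first $L\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Reduction to one dimension}\label{sub:lines}

In this subsection $s\in\R$ and $\kappa:=\e^s-1$, so that $\e^{-|s|}\le1+\kappa t\le\e^{|s|}$ for $t\in[0,1]$. We recall that a function of bounded variation on $\R$ is a Fourier multiplier on $L^4(\R)$, with norm controlled by its supremum and its variation. This follows from M.~Riesz's theorem, because such a function is a superposition of a constant and indicator functions of half-lines.

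\begin{lem}\label{lem:1d}
Let $I\subset\R$ be a finite union of bounded intervals. For $\nu\in\R$ let $G_\nu:=\Op(g(\nu+\cdot))$, and let $Q_\nu$ be the inverse of $1_I(1+\kappa G_\nu)1_I$ on $L^2(I)$. Then $\|Q_\nu f\|_{L^4}\le C\e^{|s|}\|f\|_{L^4}$ with an absolute constant $C$, and
\begin{equation}\label{eq:1d}
\kappa\int_\R\nu g'(\nu)\Big[\langle1_I,Q_\nu1_I\rangle-\frac{|I|}{1+\kappa g(\nu)}\Big]\dd\nu=\frac{s^2}2\int_\R K(x)V_I(x)\dd x.
\end{equation}
\end{lem}

\begin{proof}
For a function on the strip $|\im z|<\frac12$, the subscripts $\pm$ denote the boundary values at $x\pm\frac\ii2$. Let $]x_j,y_j[$ be the components of $I$ and
\[
\Theta(z):=\frac12\int_I\tanh\pi(z-y)\dd y=\frac1{2\pi}\sum_j\log\frac{\cosh\pi(z-x_j)}{\cosh\pi(z-y_j)}.
\]
This function is analytic in the strip and has bounded imaginary part. It is real on $\R$, where $\Theta'=k*1_I$. Its boundary values are $\Theta_\pm=\theta\pm\frac\ii21_I$ with a real function $\theta$. Thus $X:=\e^{\ii s\Theta}$ is bounded, $X_\pm=\e^{\ii s\theta\mp s1_I/2}$, and
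\[
X_-=(1+\kappa1_I)X_+,\qquad\Xi:=X_--X_+=\kappa1_IX_+,\qquad\overline\Xi=\kappa1_I/X_-.
\]

Let $H^2$ be the Hardy space of the strip. By the Paley--Wiener theorem, each $u\in L^2(\R)$ can be written as $u=\Psi_++\e^\nu\Psi_-$ with a unique $\Psi\in H^2$, and then $\Psi_+=G_\nu u$. Given $f\in L^2(I)$, choose $\Psi\in H^2$ with $\Psi_++\e^\nu\Psi_-=f/X_-$, and put $u:=X_+\Psi_++\e^\nu X_-\Psi_-$. As $X\Psi\in H^2$, we have $G_\nu u=X_+\Psi_+$. Therefore
\[
u+\kappa1_IG_\nu u=X_-(\Psi_++\e^\nu\Psi_-)=f.
\]
In particular $u$ vanishes outside $I$, and
\begin{equation}\label{eq:res}
Q_\nu f=f-\kappa1_IX_+G_\nu(f/X_-).
\end{equation}
This gives the $L^4$-bound, since $|X_\pm|=\e^{\mp s/2}$ on $I$.

By \eqref{eq:res}, $\kappa\langle1_I,Q_\nu1_I\rangle=\kappa|I|-\langle\overline\Xi,G_\nu\overline\Xi\rangle$. We use $\int\nu g'(\nu)\dd\nu=0$, \eqref{eq:ls} and the elementary identities
\[
\frac{\kappa g'(\nu)}{1+\kappa g(\nu)}=-\phi_s(\nu),\qquad
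g'(\nu)g(\nu+\eta)=\frac{\phi_{-\eta}(\nu)}{4\sinh^2(\eta/2)}-\frac{g'(\nu)}{\e^\eta-1}.
\]
The second one gives $\int\nu g'(\nu)g(\nu+\eta)\dd\nu=\eta^2/(8\sinh^2(\eta/2))$. By \eqref{eq:k} and Plancherel's theorem, the left-hand side of \eqref{eq:1d} is thus $\frac{s^2}2|I|-\frac12\|k*\Xi\|_{L^2}^2$. Integrating $X(z)/\sinh^2\pi(z-x)$ over the boundary of the strip, we obtain from the residue theorem
\[
k*\Xi(x)=-\ii X'(x)=s\,X(x)\,(k*1_I)(x),\qquad x\in\R.
\]
Now $|X|=1$ on $\R$, and $|I|-\|k*1_I\|_{L^2}^2=\int KV_I\dd x$. This proves \eqref{eq:1d}.
\end{proof}

For $R\in[1,\infty]$ we define
\begin{equation}\label{eq:NR}
\cN_R(\Omega):=\frac1{(2\pi)^{d-2}}\int_\Sigma\int_\R|x|K(x)\int_{|x|}^{R|x|}\frac{V_\Omega(tn_\Sigma)}{t^2}\dd t\dd x\dd S.
\end{equation}
The next lemma is the central estimate. The domain enters its error term only through the surface area.

\begin{lem}\label{lem:key}
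Let $a$ satisfy Assumption~\ref{ass:a}. There is $C>0$ such that for all admissible $\Omega$, all $s\in\R$ and all $R\ge1$,
\[
\Big|R\frac{\partial}{\partial R}\Big[\fT(\fl_s;a_R,\Omega)-r\fA(\fl_s)\cN_R(\Omega)\Big]\Big|\le C\e^{C|s|}R^{-1/8}|\partial\Omega|.
\]
\end{lem}

\begin{proof}
In this proof $P:=1_\Omega$, and $\lesssim$ means an inequality up to a factor $C\e^{C|s|}$ with $C$ depending only on the data in Assumption~\ref{ass:a}. Let $\hat u$ be the unitary Fourier transform of $u$, and $u^y:=u(\cdot-y)$. Averaging $|\e^{\ii y\cdot\eta}-1|^2$ over $|y|\le\ell$ shows that
\begin{equation}\label{eq:besov}
\int_{\R^d}\min\{1,\ell^2|\eta|^2\}|\hat u(\eta)|^2\dd\eta\le C\sup_{|y|\le\ell}\|u^y-u\|_{L^2}^2.
\end{equation}
For $u=1_\Omega$ the right-hand side is at most $C\ell|\partial\Omega|$.

\smallskip
\emph{Step 1: the derivative.} Let $\xi=\sigma+\tau\omega$ with $\sigma\in\Sigma$, $\omega=n_\Sigma(\sigma)$ and $|\tau|\le2\tau_0$. Put $\nu:=R\tau$, and let $v$ be a unit vector in the range of $\Pi(\xi)$. We compare the symbols
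\[
c_1(\eta):=a_R(\xi+\eta),\qquad c_0(\eta):=g(\nu+R\,\omega\cdot\eta),
\]
the second being a multiple of the unit matrix. For $j=0,1$ let $T_j:=1+\kappa\Op(c_j)$, and let $Q^{(j)}$ be the inverse of $PT_jP$ on the range of $P$, extended by zero. The vector $v$ is an eigenvector of $1+\kappa c_j(0)$, with eigenvalue $t_1=1+\kappa\lambda_R(\tau)$ or $t_0=1+\kappa g(\nu)$, respectively. We set
\[
Z_j:=\langle1_\Omega v,Q^{(j)}1_\Omega v\rangle-|\Omega|/t_j.
\]
Note that $Z_0$ does not depend on $v$ and makes sense for all $\nu\in\R$.

For an integrable symbol $f$ we have $P\Op(f)P=(2\pi)^{-d}\int|e_\xi\rangle\langle e_\xi|\otimes f(\xi)\dd\xi$ in trace norm, where $e_\xi(x):=1_\Omega(x)\e^{\ii\xi\cdot x}$. So we may differentiate $\log\det(1+\kappa P\Op(a_R)P)$ and obtain
\begin{equation}\label{eq:der}
R\frac{\partial}{\partial R}\fT(\fl_s;a_R,\Omega)=\frac\kappa{(2\pi)^d}\int_{\cU}w(\tau)\psi(\tau/\tau_0)\,\nu g'(\nu)\sum_vZ_1\dd\xi,
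\end{equation}
where $v$ runs through an orthonormal basis of the range of $\Pi(\xi)$.

\smallskip
\emph{Step 2: removing the volume.} Let $f_j:=(T_j-t_j)1_\Omega v$. Then $t_jQ^{(j)}1_\Omega v=1_\Omega v-Q^{(j)}f_j$. Using this twice gives
\begin{equation}\label{eq:Z}
Z_j=t_j^{-2}\big[\langle f_j,Q^{(j)}f_j\rangle-\langle1_\Omega v,f_j\rangle\big].
\end{equation}
We have $\hat f_j=\kappa\hat1_\Omega\,(c_j-c_j(0))v$. Since $|\hat1_\Omega|^2$ is even, only the even part of $c_j$ contributes to $\langle1_\Omega v,f_j\rangle$. By \eqref{eq:aR},
\begin{equation}\label{eq:taylor}
|c_j(\eta)-c_j(0)|^2+|c_j(\eta)+c_j(-\eta)-2c_j(0)|\le C\min\{1,R^2|\eta|^2\}.
\end{equation}
Hence \eqref{eq:besov} yields, uniformly in $\nu$,
\begin{equation}\label{eq:rough}
\|f_j\|_{L^2}^2+|\langle1_\Omega v,f_j\rangle|+|Z_j|\lesssim R|\partial\Omega|.
\end{equation}

\smallskip
\emph{Step 3: regularity of $u:=Q^{(0)}f_0$.} The operators $T_0$ and $Q^{(0)}$ act separately on each line parallel to $\omega$. As $1_\Omega$ has bounded variation, almost every such line meets $\Omega$ in finitely many intervals, up to a null set. After dilating each line by $R^{-1}$, Lemma~\ref{lem:1d} shows that $Q^{(0)}$, like $T_0$, has norm $\lesssim1$ on $L^4$. It also gives
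\begin{equation}\label{eq:flat}
\kappa\int_\R\nu g'(\nu)Z_0\dd\nu=\frac{s^2}2\int_\R K(x)V_\Omega(Rx\omega)\dd x.
\end{equation}
To estimate $f_0$ in $L^4$ we factorise
\[
g(\nu+t)-g(\nu)=\Big[g(\nu+t)-g(\nu)-\ii\int_0^1g'(\nu+xt)\dd x\Big]\int_0^\infty\e^{-x}(1-\e^{-\ii xt})\dd x.
\]
The supremum and the variation in $t$ of the bracket are bounded uniformly in $\nu$. Therefore
\[
\|f_0\|_{L^4}\lesssim\int_0^\infty\e^{-x}\|1_\Omega-1_{\Omega+xR\omega}\|_{L^4}\dd x\lesssim(R|\partial\Omega|)^{1/4},
\]
and the same bound holds for $u$ and for $\tilde u:=T_0u-f_0$.

The function $u$ vanishes outside $\Omega$, and $\tilde u$ vanishes in $\Omega$. So $(1-P)u^y$ and $P\tilde u^y$ are supported in $\Omega\triangle(\Omega+y)$. Since $T_0$ commutes with translations,
\[
PT_0P(u^y-u)=P(f_0^y-f_0)+P\tilde u^y-PT_0(1-P)u^y.
\]
We apply $Q^{(0)}$, add $(1-P)u^y$ and use H\"older's inequality. For $|y|\le R^{1/2}$ this gives
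\begin{equation}\label{eq:transl}
\|u^y-u\|_{L^2}^2\lesssim|y||\partial\Omega|+(|y||\partial\Omega|)^{1/2}(R|\partial\Omega|)^{1/2}\lesssim R^{3/4}|\partial\Omega|.
\end{equation}

\smallskip
\emph{Step 4: comparison.} For bounded $R$ the lemma follows from \eqref{eq:der}, \eqref{eq:rough} and Lemma~\ref{lem:geo}(a). So let $2R^{-1/2}\le\tau_0$, and assume $|\tau|\le R^{-1/2}$. We claim that
\begin{equation}\label{eq:close}
|(c_1(\eta)-c_0(\eta))v|\le C\big(R^{-1/2}+\min\{1,R|\eta|^2\}\big).
\end{equation}
This is trivial for $|\eta|\ge R^{-1/2}$. Otherwise, $a^\circ(\xi)v=0$, $\Pi(\xi)v=v$ and $w(0)=1$ imply $c_1(\eta)v=g(R\varepsilon(\xi+\eta))v+O(R^{-1/2})$, and $R\varepsilon(\xi+\eta)=\nu+R\,\omega\cdot\eta+O(R|\eta|^2)$.

In particular, $|t_1-t_0|\lesssim R^{-1/2}$. By \eqref{eq:taylor} and \eqref{eq:close}, the function $\Delta:=(c_1-c_1(0)-c_0+c_0(0))v$ satisfies
\[
|\Delta(\eta)|^2+|\Delta(\eta)+\Delta(-\eta)|\le CR^{-1/2}\min\{1,R^{5/2}|\eta|^2\}+C\min\{1,R|\eta|^2\}.
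\]
Thus \eqref{eq:besov} gives
\[
\|f_1-f_0\|_{L^2}^2+|\langle1_\Omega v,f_1-f_0\rangle|\lesssim R^{3/4}|\partial\Omega|.
\]
As $u$ is a scalar function times $v$, we infer from \eqref{eq:close}, \eqref{eq:besov}, \eqref{eq:rough} and \eqref{eq:transl} that $\|(T_1-T_0)u\|_{L^2}^2\lesssim R^{3/4}|\partial\Omega|$. Consequently,
\[
|\langle f_0,(Q^{(1)}-Q^{(0)})f_0\rangle|=|\langle Q^{(1)}f_0,(T_1-T_0)u\rangle|\lesssim R^{7/8}|\partial\Omega|.
\]
Inserting these bounds and \eqref{eq:rough} into \eqref{eq:Z}, we arrive at $|Z_1-Z_0|\lesssim R^{7/8}|\partial\Omega|$.

It remains to integrate. In \eqref{eq:der},
\[
w(\tau)\psi(\tau/\tau_0)\dd\xi=(1+O(|\tau|))R^{-1}\dd\nu\dd S(\sigma).
\]
By \eqref{eq:rough}, the region $|\nu|>R^{1/2}$ contributes $\lesssim\e^{-\sqrt R/2}|\partial\Omega|$, and the same is true with $Z_0$ in place of $Z_1$. In the remaining region we replace $Z_1$ by $Z_0$ and $1+O(|\tau|)$ by $1$. By \eqref{eq:flat}, the expression \eqref{eq:der} therefore equals
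\[
\frac{r\,s^2}{2(2\pi)^dR}\int_\Sigma\int_\R K(x)V_\Omega(Rxn_\Sigma)\dd x\dd S=r\fA(\fl_s)\,R\frac{\partial}{\partial R}\cN_R(\Omega)
\]
up to an error $\lesssim R^{-1/8}|\partial\Omega|$.
\end{proof}

\subsection{From logarithms to general test functions}\label{sub:tauber}

We fix $a$ and $\Omega$ as in Theorem~\ref{thm:gen} and write again $P=1_{\Omega_L}$. From now on $R=\e^J$ with $J\ge1$, and $q\in\,]0,\frac14]$. Constants may depend on $q$, but not on $J$ or $L\ge1$. Define
\[
\cE_J(\mu):=L^{1-d}\Big[\zeta_{a_R}(\mu)-\frac{r\mu}{4\pi^2}\,\cN_R(\Omega_L)\Big].
\]
By \eqref{eq:A} and \eqref{eq:zeta},
\begin{equation}\label{eq:EJ}
\int_\R\phi_h\,\cE_J\dd\mu=L^{1-d}\big[\fT(h;a_R,\Omega_L)-r\fA(h)\cN_R(\Omega_L)\big].
\end{equation}
Lemma~\ref{lem:geo}(a) gives $0\le\cN_R(\Omega_L)\le CJL^{d-1}$. Together with \eqref{eq:aR}, Lemma~\ref{lem:comm}(a) and \eqref{eq:zeta} we get
\begin{equation}\label{eq:apriori}
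L^{1-d}[\zeta_{a_R}]_q^*+[\cE_J]_q^*\le CJ.
\end{equation}
Our aim is to show that \eqref{eq:EJ} converges as $J\to\infty$, uniformly in $L$. We first show that the increments of $\cE_J$ are small after smoothing on a scale $y\gg1/J$. Smaller scales are then controlled by an approximate monotonicity.

The function $\phi_s$ in \eqref{eq:ls} extends analytically to $|\im s|<\pi$. For $0<y\le1$,
\[
\im\phi_{\mu+\ii(\pi-y)}=\pi\cP_y(\cdot-\mu),\qquad\text{where}\quad\cP_y(x):=\frac{\sin y}{2\pi(\cosh x-\cos y)}.
\]
This Poisson kernel is even and satisfies
\begin{equation}\label{eq:poisson}
\int_\R\cP_y\dd x=1-\frac y\pi,\qquad0<\cP_y(x)\le\frac y{4\pi\sinh^2(x/2)}.
\end{equation}
In particular, convolution with $\cP_y$ is bounded for $\|\cdot\|_{(q)}$ and $[\,\cdot\,]_\gamma$, uniformly in $y$.

\begin{lem}\label{lem:three}
For $1\le J\le J'$ and $0<y\le1$ we have $\|(\cE_{J'}-\cE_J)*\cP_y\|_{(q)}\le CJ'y^{-2}\e^{-cyJ}$.
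\end{lem}

\begin{proof}
The function $G(s):=\int\phi_s(\cE_{J'}-\cE_J)\dd\mu$ is analytic for $|\im s|<\pi$. We have $\phi_s(\mu)=-\int_0^sg'(\mu-z)\dd z$ and $|g'(z)|\le|g'(\re z)|/\cos^2(\frac12\im z)$. Integrating along the real axis and then vertically gives $[\phi_s]_{q/2}\le C(\pi-|\im s|)^{-2}\e^{q|\re s|/2}$. So \eqref{eq:dual} and \eqref{eq:apriori}, with $q/4$ in place of $q$, imply
\[
|G(s)|\le CJ'(\pi-|\im s|)^{-2}\e^{q|\re s|/2}.
\]
For real $s$, Lemma~\ref{lem:key} applied to $\Omega_L$ also gives $|G(s)|\le C\e^{C|s|-J/8}$. A geometric mean of the two bounds, with a small weight on the second, shows $|G(s)|\le CJ'\e^{q|s|-cJ}$ on $\R$. Now apply the three-lines theorem to $G(s)/\cosh(qs)$ in the strip $0\le\im s\le\pi-y/2$. On the line $\im s=\pi-y$, the bound from the real axis enters with an exponent of at least $y/(2\pi)$. Hence $|G(\mu+\ii(\pi-y))|\le CJ'y^{-2}\e^{-cyJ}\e^{q|\mu|}$, and we take imaginary parts.
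\end{proof}

\begin{lem}\label{lem:mono}
For $0<t\le1$ and $\mu\le\mu'\le\mu+1$,
\[
\cE_J*\rho_t(\mu')-\cE_J*\rho_t(\mu)\ge-C\big[J(\mu'-\mu)+t^{-q}\e^{q|\mu|}\big].
\]
\end{lem}

\begin{proof}
The linear term in $\cE_J$ accounts for $J(\mu'-\mu)$. Put $F:=F_{\mu',t}-F_{\mu,t}\ge0$ and $M:=|\mu|+2$. Since $q$ is arbitrary, it suffices to show
\begin{equation}\label{eq:lower}
\fT(F;a_R,\Omega_L)\ge-CMt^{-q}\e^{q|\mu|}L^{d-1}.
\end{equation}
The function $F$ vanishes on $[0,g(M)]\cup[1-g(M),1]$. Let $\delta':=2M/R$ and $\delta:=c\,\e^{-M}$, where $c$ is so small that $2\delta\le\tau_0$ and $w\ge1-g(M)/2$ on $[-2\delta,2\delta]$. If $2\delta'>\delta$, then $J\le CM$, and \eqref{eq:lower} follows from \eqref{eq:apriori}.

So let $2\delta'\le\delta$. As $g(2M)\le g(M)/2$, we have $F(\lambda_R(\tau))=0$ for $\delta'\le|\tau|\le2\delta$. Therefore the symbol
\[
\chi:=1-\big[\psi(\varepsilon/\delta)-\psi(\varepsilon/\delta')\big]\Pi,
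\]
extended by $1$ outside $\cU$, commutes with $a_R$ and satisfies $0\le\chi\le1$ and $\chi F(a_R)=F(a_R)$. We decompose
\[
\chi a_R=\big[a_R-\psi(\varepsilon/\delta)\lambda_R(\varepsilon)\Pi\big]+\psi(\varepsilon/\delta')\lambda_R(\varepsilon)\Pi.
\]
Lemma~\ref{lem:comm}(a) applies to the bracket with $(\delta_1,\delta_2)=(\delta,C)$ and to the last term with $(\delta_1,\delta_2)=(1/R,2\delta')$. It also applies to $\psi(\varepsilon/\delta)\Pi$ and $\psi(\varepsilon/\delta')\Pi$, with $\delta_2=2\delta_1$. For $A:=\Op(a_R)$ and $X:=\Op(\chi)$ we obtain
\[
\|[P,X]\|_q^q+\|[P,XA]\|_q^q\le CML^{d-1}.
\]
Let $B:=PAP$ and $Y:=PX$. Then $BY-YA=PA[P,X]-P[P,XA]$ and $YF(A)Y^*=PF(A)P$. Since $F(B)\ge0$ and $YY^*\le1$,
\[
\tr F(B)\ge\tr F(B)YY^*\ge\tr PF(A)P-\|F(B)Y-YF(A)\|_1.
\]
Now \eqref{eq:lower} follows from Lemma~\ref{lem:quasi}.
\end{proof}

\begin{lem}\label{lem:boot}
For every $\theta>0$ we have $[\cE_J]_q^*\le C_\theta J^\theta$.
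\end{lem}

\begin{proof}
We start with a weighted form of the Berry--Esseen smoothing inequality, cf.\ \cite[Sect.~XVI.3]{Fe}. By \eqref{eq:poisson} there is $\lambda\ge1$ such that $\int_{|x|>\lambda y}\cP_y(x)\e^{|x|/4}\dd x\le\frac1{10}$ for all $y\in\,]0,1]$. Let $2\lambda y\le1$. Then $\int_{|x|\le\lambda y}\cP_y\dd x\in[\frac12,1]$. Suppose that $v$ is real and subexponential, and that $v(\mu')-v(\mu)\ge-H\e^{q|\mu|}$ whenever $0\le\mu'-\mu\le2\lambda y$. Choosing the sign so that $\pm v(\mu)=|v(\mu)|$, we find
\[
\pm v*\cP_y(\mu\pm\lambda y)\ge\tfrac12|v(\mu)|-\big(2H+\tfrac15\|v\|_{(q)}\big)\e^{q|\mu|}.
\]
Taking the weighted supremum over $\mu$ gives
\begin{equation}\label{eq:esseen}
\|v\|_{(q)}\le C\big(H+\|v*\cP_y\|_{(q)}\big).
\end{equation}

The lemma holds for $\theta=1$ by \eqref{eq:apriori}. Assume it for some $\theta\le1$, and let $\theta/(1+\theta)<\theta'<\theta$. Put $J_0:=J^{\theta'/\theta}$ and $y:=J^{\theta'-1}$, so that $yJ_0$ is a positive power of $J$. By \eqref{eq:apriori} we may assume $J$ so large that $2\lambda y\le1$. For $v:=\cE_J*\rho_t$, the hypothesis and Lemma~\ref{lem:three} give
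\[
\|v*\cP_y\|_{(q)}\le C\|\cE_{J_0}*\rho_t\|_{(q)}+CJy^{-2}\e^{-cyJ_0}\le Ct^{-q}J^{\theta'}.
\]
By Lemma~\ref{lem:mono} we can take $H=C(J^{\theta'}+t^{-q})$ in \eqref{eq:esseen}. So the lemma holds for $\theta'$. Finitely many such steps bring the exponent below any given positive number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\phi:=\phi_h$. By \eqref{eq:poisson}, $\|\phi-\phi*\cP_y\|_{L^1}\le Cy^\gamma[\phi]_\gamma$, and \eqref{eq:interp} yields $[\phi-\phi*\cP_y]_{\gamma/2}\le Cy^{\gamma/2}[\phi]_\gamma$. Let $J\le J'\le2J$ and $y:=J^{-1/2}$. We treat $\phi*\cP_y$ by Lemma~\ref{lem:three}, and $\phi-\phi*\cP_y$ by \eqref{eq:dual} and Lemma~\ref{lem:boot}, with $q=\gamma/4$ and $\theta=\gamma/8$. The result is
\begin{equation}\label{eq:cauchy}
\Big|\int_\R\phi\,(\cE_{J'}-\cE_J)\dd\mu\Big|\le C[\phi]_\gamma\big(J^2\e^{-c\sqrt J}+J^{-\gamma/8}\big)\le C[\phi]_\gamma J^{-\gamma/8}.
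\end{equation}
Summing over $J,2J,4J,\dots$ extends the final bound to all $J'\ge J$.

Keep $L$ fixed and let $R\to\infty$. Then $a_R\to a$ almost everywhere and in $L^1$, so $P\Op(a_R)P\to P\Op(a)P$ in norm. By \eqref{eq:sob}, the $j$-th eigenvalue of these operators is $O(j^{-2/\gamma})$ uniformly in $R$. Dominated convergence gives $\fT(h;a_R,\Omega_L)\to\fT(h;a,\Omega_L)$. Also $\cN_R(\Omega_L)\to\cN_\infty(\Omega_L)<\infty$. Thus \eqref{eq:EJ} converges to
\begin{equation}\label{eq:Einf}
L^{1-d}\big[\fT(h;a,\Omega_L)-r\fA(h)\cN_\infty(\Omega_L)\big],
\end{equation}
and by \eqref{eq:cauchy} the convergence is uniform in $L\ge1$.

Now keep $R$ fixed and let $L\to\infty$. We have
\begin{equation}\label{eq:scale}
L^{1-d}\,\frac{V_{\Omega_L}(t\omega)}t=\frac12\int_{\partial\Omega}|\omega\cdot n_{\partial\Omega}|\dd S-\fd_\Omega(t/L,\omega).
\end{equation}
So $L^{1-d}\cN_R(\Omega_L)\to\Phi(\Omega)\log R$ by Lemma~\ref{lem:geo} and \eqref{eq:k}. By Lemma~\ref{lem:area}, \eqref{eq:EJ} converges to $\fB(h;a_R,\Omega)-r\fA(h)\Phi(\Omega)\log R$. Owing to the uniformity, both iterated limits exist and coincide. In other words, the limit \eqref{eq:Bren} exists, and \eqref{eq:Einf} converges to $\fB_{\mathrm{ren}}(h;a,\Omega)+r\fA(h)\Phi(\Omega)c_*$.

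By \eqref{eq:k}, the difference $\cN_\infty-\cN$ is given by \eqref{eq:NR} with the inner integral running from $|x|$ to $1$. Hence \eqref{eq:scale} and dominated convergence show that $L^{1-d}[\cN_\infty(\Omega_L)-\cN(\Omega_L)]\to-\Phi(\Omega)c_*$. This proves the expansion. The last assertion of the theorem follows from \eqref{eq:scale} and Lemma~\ref{lem:geo}(c) after substituting $t\mapsto Lt$.
\end{proof}

\subsection{The case \boldmath$|E_F|>m$}\label{sub:enh}

In this and the next two subsections we show that, for every admissible $\Omega$,
\begin{equation}\label{eq:single}
\frac2{n_d}\,\fT(h;a_D,\Omega_L)=L^{d-1}\big[c_F\fA(h)\cJ_L(\Omega,\Omega^c)+\fb|\partial\Omega|+o(1)\big]
\end{equation}
with $\fb$ independent of $\Omega$.

Let $\Sigma:=\{|\xi|=p_F\}$ and $\tau_0:=p_F/4$. If $E_F>m$, then \eqref{eq:aD} reads $a_D=1_{\{|\xi|<p_F\}}\Pi_++\varphi(b-E)\Pi_-$, and we take
\[
\varepsilon=|\xi|-p_F,\qquad\Pi=\Pi_+,\qquad a^\circ=\varphi(b-E)\Pi_-,\qquad w=1.
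\]
If $E_F<-m$, then $a_D=1_{\{|\xi|>p_F\}}\varphi(b-E)\Pi_-$, and we take
\[
\varepsilon=p_F-|\xi|,\qquad\Pi=\Pi_-,\qquad a^\circ=0,\qquad w(\tau)=\varphi\big(b-\sqrt{m^2+(p_F-\tau)^2}\big).
\]
In both cases $a_D$ is constant inside the Fermi ball, so the singularity of $\Pi_\pm$ at the origin for $m=0$ plays no role. Assumption~\ref{ass:a} holds with $r=n_d/2$. By \eqref{eq:Jexp}, $\cN(\Omega_L)=c_FL^{d-1}\cJ_L(\Omega,\Omega^c)$, and $\Phi(\Omega)=c_F\mathsf v_{d-1}|\partial\Omega|$. The symbols $a_R$ are isotropic by Remark~\ref{rem:iso}. Hence, by Lemma~\ref{lem:area} and \eqref{eq:Bren},
\[
\fb:=\frac{2\,\fB_{\mathrm{ren}}(h;a_D,\Omega)}{n_d\,|\partial\Omega|}
\]
does not depend on $\Omega$, and Theorem~\ref{thm:gen} gives \eqref{eq:single}.

\subsection{The case \boldmath$|E_F|\le m\neq0$}

Here $a_D=\varphi(b-E)\Pi_-$ almost everywhere. This symbol is smooth, compactly supported and isotropic. Lemma~\ref{lem:area} gives \eqref{eq:single} with $c_F=0$.

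\subsection{The case \boldmath$E_F=m=0$}

Now $a_D=\varphi(b-|\xi|)\Pi_-$. The scalar factor is smooth, also for $b=0$, because $\varphi$ is constant on $[0,\infty[$. The projection $\Pi_-$ is homogeneous of degree zero. If $d\ge2$, Lemma~\ref{lem:area} again gives \eqref{eq:single} with $c_F=0$.

If $d=1$, then $n_d=2$. In an eigenbasis of $\alpha_1$, the symbol $a_D$ is the direct sum of the two scalar symbols $1_{\{\pm\xi<0\}}\varphi(b-|\xi|)$. Each satisfies Assumption~\ref{ass:a} with $\Sigma=\{0\}$, $\varepsilon=\pm\xi$ and $r=1$, and for each of them $\cN(\Omega_L)=\cJ_L(\Omega,\Omega^c)$ and $\Phi(\Omega)=|\partial\Omega|$. By Lemma~\ref{lem:area}, both coefficients $\fB_{\mathrm{ren}}$ are proportional to $|\partial\Omega|$. Adding the two expansions from Theorem~\ref{thm:gen} gives \eqref{eq:single} with $c_F=2$.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
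We insert \eqref{eq:single} into the three terms of \eqref{eq:SL}. For disjoint bounded sets $X$ and $Y$,
\[
\cJ_L(X,X^c)+\cJ_L(Y,Y^c)-\cJ_L\big(X\cup Y,(X\cup Y)^c\big)=2\cJ_L(X,Y).
\]
Moreover, $|\partial\Lambda|+|\partial(\Lambda'\setminus\Lambda)|-|\partial\Lambda'|=2|\partial\Lambda|$. This yields \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For large $L$ we have $\cJ_L(\Lambda,\Lambda'\setminus\Lambda)=\cJ_L(\Lambda,\Lambda^c)-\cJ_\infty(\Lambda,\R^d\setminus\Lambda')$. By \eqref{eq:main} and \eqref{eq:Jexp},
\[
L^{1-d}\cR_L=\fb|\partial\Lambda|+c_F\fA(h)\big[\cJ_1(\Lambda,\Lambda^c)-\fD_L(\Lambda)-\cJ_\infty(\Lambda,\R^d\setminus\Lambda')\big]+o(1).
\]
This proves (a), (b) and (c).

For (d), take a bounded smooth domain whose boundary contains an open piece of the hyperplane $\{x_d=0\}$. Choose non-zero real functions $\chi_j\in C_c^\infty(\R^{d-1})$ with $\|\chi_j\|_{C^1}\le2^{-j}$, whose supports are disjoint and lie in a compact part of this piece. We obtain $\Lambda$ by replacing the flat piece with the graph of
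\[
x'\mapsto\sum_{j\ge1}L_j^{-1}\chi_j(x')\sin(L_jx_1),
\]
where the $L_j$ are large numbers. The series converges in $C^1$, so $\Lambda$ has a $C^1$-boundary. As $L_j\to\infty$, the area added by the $j$-th summand tends to a number $2\delta_j>0$. We take $L_j$ so large that it is at least $\delta_j$.

Let $\Lambda^{(j)}$ be the domain with the $j$-th summand omitted. Then $|V_\Lambda-V_{\Lambda^{(j)}}|\le C/L_j$, and $\fd_{\Lambda^{(j)}}\ge0$ implies
\[
\int_{\mathbb S^{d-1}}\fd_\Lambda(t,\omega)\dd S(\omega)\ge\mathsf v_{d-1}\delta_j-\frac C{L_jt}.
\]
Hence $\fD_{L_j}(\Lambda)\ge\mathsf v_{d-1}\delta_j\log L_j-C$, whatever the other $L_i$ are. It remains to choose each $L_j$ so large that this exceeds $j(1+\epsilon(L_j)\log L_j)$.
\end{proof}

\end{document}
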